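\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{xspace}
\usepackage{fullpage}

\newcommand{\bptree}{\textsf{BPTree}\xspace}
\newcommand{\countsketch}{\textsf{CountSketch}\xspace}
\newcommand{\countsieve}{\textsf{CountSieve}\xspace}
\newcommand{\search}{\textsf{SignSearch}\xspace}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tail}{\mathrm{tail}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{SignSearch: a short proof that $\ell_2$ heavy hitters\\ can be found in constant memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An item of a stream $p_1,\ldots,p_m\in[n]$ is an $\ell_2$ heavy hitter if it occurs at least $\eps\|f\|_2$ times, where $f$ is the vector of item counts.
Braverman, Chestnut, Ivkin, Nelson, Wang, and Woodruff proved that in an insertion-only stream all such items can be found, with probability $1-\delta$, using $O(\eps^{-2}\log\frac1{\eps\delta})$ words of memory and $O(\log\frac1{\eps\delta})$ update time.
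Their proof uses one chaining argument to control a bit-by-bit search, and a second one to track $\|f\|_2$ at all times.
We give a shorter proof of the same theorem, including its tail guarantee and retrieval time.
The core is an algorithm with one hash function and two counters, which needs no norm tracker.
Its analysis consists of a fourth moment bound proved by induction, a union bound, and a deterministic counting argument.
\end{abstract}

\section{Introduction}

A streaming algorithm reads a list $p_1,\ldots,p_m\in[n]$ once, in order, with far too little memory to store it.
Let $f_i$ be the number of times that $i$ occurs.
The heavy hitters problem asks for the items whose frequency is large compared with a norm of $f$.
The $\ell_1$ version uses the threshold $\eps m$.
The $\ell_2$ version uses the threshold $\eps\|f\|_2$, which can be as low as $\eps\sqrt m$, so the items sought may make up a vanishing share of the stream.

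For constant $\eps$, a constant number of machine words suffices even for the $\ell_2$ version.
This is the main theorem of Braverman, Chestnut, Ivkin, Nelson, Wang, and Woodruff~\cite{BPTree}, whose algorithm is called \bptree.
The purpose of this paper is to prove their theorem more simply.

\subsection{Previous work}

Misra and Gries~\cite{MG} solved the $\ell_1$ problem with $O(1/\eps)$ words.
The \countsketch of Charikar, Chen, and Farach-Colton~\cite{CCF} solves the $\ell_2$ problem with $O(\eps^{-2}\log n)$ words, which is optimal if items can be deleted~\cite{JST}.
Without deletions, \countsieve~\cite{CountSieve} reduced the factor $\log n$ to $\log\eps^{-1}\log\log n$, and \bptree reduced it to $\log\eps^{-1}$.
Later work removes that last factor, for a range of $\eps$, when the order of the stream is wholly or partly random~\cite{BGW,VY}.
For arbitrary orders we know of no simpler proof of the \bptree bound than the original.

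\countsieve and \bptree rely on the fact that a randomly signed sum of the updates stays within $O(\|f\|_2)$ throughout the stream.
This was proved by chaining, for independent signs in~\cite{CountSieve} and for $4$-wise independent signs in~\cite{BPTree}.
Narayanan~\cite{Narayanan} extended it to the fourth moment of the supremum.
Our Theorem~\ref{thm:sup} is his bound, rescaled and with an explicit constant.
We prove it from scratch by the classical bisection method for maximal inequalities~\cite{Billingsley,Moricz}, and we claim neither the statement nor the method as new.
Zwick~\cite{Zwick} recently used an inductive proof of such an inequality in his analysis of linear probing.

\subsection{Our contributions}

The difficult part of the theorem is to find, in $O(1)$ words, one item that is heavier than the rest of the stream by a large constant factor.
In~\cite{BPTree} this takes three components.
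The first is a search that must be given an estimate of $\|f\|_2$.
The second is a tracker that estimates $\|f\|_2$ at all times; it is analyzed by chaining with the Hanson--Wright inequality, or alternatively by a separate argument in an appendix.
The third is a wrapper that runs two staggered copies of the search using the tracker's estimates.

We replace all three by one loop, \search (Algorithm~\ref{alg:search}), whose analysis uses no outside result beyond the inequalities of Markov and Minkowski.
It finds a $6000$-heavy hitter with probability $0.95$; the corresponding constants in~\cite{BPTree} are about $4.6\cdot10^6$ and $0.6$.
The usual reduction by hashing then gives the full result, Theorem~\ref{thm:main}.
The tracking theorem of~\cite{BPTree} is a separate result of that paper, which we neither use nor reprove.

\subsection{Overview of approach}

We keep the following plan from \bptree.
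Give the items random labels, and learn the label of the heavy item $H$ one bit per round.
Ignore the items that contradict the bits learned so far, so that the noise decays and the rounds can become geometrically shorter.
Since the scale of $f_H$ is unknown, restart with doubling guesses.
Three changes remove most of the work of carrying out this plan.

\emph{The label bits are the signs.}
\bptree splits the items between two counters by a label bit, and draws new random signs in each round.
We read the label bit itself as $\pm1$ and add it to a single counter, which then drifts toward the bit of $H$.
No randomness is ever refreshed.
The noise at each depth can therefore be defined without reference to the execution, and one event bounds it for all rounds and all restarts.

\emph{The first bit is a clock.}
When $H$ dominates, the sum of the first label bits over any interval counts the occurrences of $H$, up to sign and up to noise that we have already bounded.
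This sum can time the restarts, so no tracker is needed.

\emph{The noise is an integer.}
The last round has threshold $1$, and noise below $1$ is zero.
So the same event shows that $H$ is the only item left.
No separate argument is needed about label collisions, or about whether $H$ occurs often enough to pay for a minimum number of rounds.

\section{Preliminaries}\label{sec:prelim}

Let $f^{(t)}$ be the frequency vector of $p_1,\ldots,p_t$, let $f=f^{(m)}$, and let $F_2=\|f\|_2^2$.
Following~\cite{BPTree}, an item $H$ is an \emph{$\alpha$-heavy hitter} if $f_H^2\ge\alpha^2(F_2-f_H^2)$.
Our proof of the main theorem also covers the definition $f_H\ge\alpha\|f\|_2$.
The vector $f_{\tail(s)}$ is $f$ with its $\lceil s\rceil$ largest entries set to zero.
An estimate $\hat f_i$ satisfies the \emph{$(\eps,1/\eps^2)$-tail guarantee} if $|\hat f_i-f_i|\le\eps\|f_{\tail(1/\eps^2)}\|_2$.

A word has $w\ge\log_2\max\{n,m\}$ bits and can hold a memory address.
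Arithmetic and bit operations on words take constant time.
A $5$-wise independent hash function on $[n]$ with uniform $O(w)$-bit values can be stored in $O(1)$ words and evaluated in $O(1)$ time~\cite{Dietzfelbinger}; Appendix~\ref{app:hash} recalls how.

The final reduction uses two classical linear sketches, each queried only at the end of the stream.
For $0<\gamma\le1/2$, both have update and query time $O(\log\frac1\gamma)$.
\begin{itemize}
\item \countsketch~\cite{CCF} with accuracy $0<\eta\le1$ uses $O(\eta^{-2}\log\frac1\gamma)$ words.
For each fixed $i$, with probability at least $1-\gamma$, its estimate satisfies $|\hat f_i-f_i|\le\eta\|f_{\tail(1/\eta^2)}\|_2$.
\item The AMS sketch~\cite{AMS} uses $O(\log\frac1\gamma)$ words.
With probability at least $1-\gamma$, its estimate $L$ satisfies $0.95\|f\|_2\le L\le1.05\|f\|_2$.
\end{itemize}

\section{Algorithm and analysis}

Section~\ref{sec:desc} describes \search and states the supremum bound, which is proved in Section~\ref{sec:sup}.
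Section~\ref{sec:single} shows that \search finds a single heavy hitter, and Section~\ref{sec:full} deduces the main theorem.

\subsection{Description of the algorithm}\label{sec:desc}

Each item $i$ has a label $h(i)=(h_0(i),\ldots,h_{5w}(i))\in\{-1,1\}^{5w+1}$, and the labels are uniform and $5$-wise independent.
Write $i\sim_r j$ if $h_s(i)=h_s(j)$ for all $s<r$.
In particular, $i\sim_0j$ always holds.
Put
\[
\lambda_r=2^{-\lfloor r/5\rfloor},\qquad\text{so that}\qquad\sum_{r\ge0}\lambda_r=10 .
\]

\begin{algorithm}[ht]
\begin{algorithmic}
\Procedure{\search}{$p_1,\ldots,p_m$}
\State Sample $h$;\quad $k,r,X,Y\gets0$;\quad $c,a\gets p_1$
\For{$p=p_1,\ldots,p_m$}
  \If{$r\le5k$ and $p\sim_r c$}
    \State $X\gets X+h_r(p)$
    \State \textbf{if} $|X|=2^k\lambda_r$ \textbf{then} $c\gets p$;\ \ $r\gets r+1$;\ \ $X\gets0$ \Comment{the round is completed}
  \EndIf
  \State $Y\gets Y+h_0(p)$
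  \State \textbf{if} $|Y|=21\cdot2^k$ \textbf{then} $a\gets c$;\ \ $k\gets k+1$;\ \ $r,X,Y\gets0$ \Comment{the phase is completed}
\EndFor
\State \Return $a$
\EndProcedure
\end{algorithmic}
\caption{Find a single heavy hitter. On an empty stream nothing is returned.}\label{alg:search}
\end{algorithm}

The counter $Y$ divides the stream into \emph{phases} $k=0,1,\ldots$.
Within phase $k$, the counter $X$ runs \emph{rounds} $r=0,\ldots,5k$, whose thresholds $2^k\lambda_r$ are integers that decrease from $2^k$ to $1$.
The candidate $c$ stores the bits learned so far as a prefix of its own label.
If round $5k$ is completed, the remaining updates of the phase belong to no round.
The output is the candidate held at the end of the last completed phase.

We always have $2^k\le m$, since phase $k\ge1$ is preceded by at least $21\cdot2^{k-1}$ updates.
Hence $5k\le5w$, and the labels are long enough.
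On every stream, \search uses $O(1)$ words and $O(1)$ time per update.

The analysis needs one probabilistic estimate.

\begin{theorem}\label{thm:sup}
Let $Z_1,\ldots,Z_n\in\{-1,0,1\}$ be $4$-wise independent, with $\E Z_i=0$ and $\Pr(Z_i\ne0)\le q\le1$.
Then for every insertion-only stream,
\[
\E\max_{0\le t\le m}\langle Z,f^{(t)}\rangle^4\le9^4\,qF_2^2 .
\]
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:sup}}\label{sec:sup}

For a fixed vector $x$, expanding the fourth power gives
\begin{equation}\label{eq:fourth}
\E\langle Z,x\rangle^4\le q\sum_ix_i^4+3q^2\sum_{i\ne j}x_i^2x_j^2\le3q\|x\|_2^4 .
\end{equation}
We use induction on $m$, the case $m=0$ being trivial.
Let $\tau$ be the first time with $\|f^{(\tau)}\|_2^2>F_2/2$.
The streams $p_1,\ldots,p_{\tau-1}$ and $p_{\tau+1},\ldots,p_m$ are shorter than $m$, and each has second moment at most $F_2/2$.
For the first this holds by the choice of $\tau$.
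For the second it holds because $f^{(\tau)}$ and $f-f^{(\tau)}$ are nonnegative, so that $\|f^{(\tau)}\|_2^2+\|f-f^{(\tau)}\|_2^2\le F_2$.

Let $M=\max_t|\langle Z,f^{(t)}\rangle|$, and let $M_1,M_2$ be the same quantity for the two shorter streams.
Then
\[
M\le|\langle Z,f^{(\tau)}\rangle|+\max\{M_1,M_2\},
\]
and by induction $\E\max\{M_1,M_2\}^4\le\E M_1^4+\E M_2^4\le9^4qF_2^2/2$.
Minkowski's inequality and \eqref{eq:fourth} give
\[
(\E M^4)^{1/4}\le\bigl(3^{1/4}+9\cdot2^{-1/4}\bigr)(qF_2^2)^{1/4},
\]
and $3^{1/4}+9\cdot2^{-1/4}<1.32+7.57<9$. \qed

\subsection{Identifying a single heavy hitter}\label{sec:single}

Fix a nonempty stream and an item $H$.
For $0\le r\le5w$, define the \emph{noise at depth $r$} by
\[
N_r=\max_I\ \Bigl|\sum_{t\in I:\ p_t\sim_rH,\ p_t\ne H}h_r(p_t)\Bigr|,
\]
where $I$ ranges over all intervals of time.
Let $\mathcal E$ be the event that $N_r<\lambda_rf_H/100$ for every $r$.

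\begin{lemma}\label{lem:noise}
If $H$ is a $6000$-heavy hitter, then $\Pr(\mathcal E)\ge0.95$.
\end{lemma}

\begin{proof}
Condition on $h(H)$; the other labels remain uniform and $4$-wise independent.
Fix $r$.
Set $Z_i=h_r(i)$ if $i\ne H$ and $i\sim_rH$, and set $Z_i=0$ otherwise.
Theorem~\ref{thm:sup} applies, with $q=2^{-r}$, to the stream with $H$ removed.
A sum over an interval is a difference of two prefix sums, so
\[
\E N_r^4\le18^4\,2^{-r}(F_2-f_H^2)^2\le2^{-r}(0.003f_H)^4 .
\]
Apply Markov's inequality and sum over $r$, grouping the terms by $j=\lfloor r/5\rfloor$:
\[
1-\Pr(\mathcal E)\le0.3^4\sum_{r\ge0}2^{-r}\lambda_r^{-4}\le0.3^4\sum_{j\ge0}2\cdot2^{-5j}\,2^{4j}=4\cdot0.3^4<0.05 .\qedhere
\]
\end{proof}

The rest of the analysis of \search is deterministic.

\begin{lemma}\label{lem:search}
If $\mathcal E$ holds, then \search returns $H$.
\end{lemma}

\begin{proof}
We use two immediate consequences of the definition of $N_r$.
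\begin{itemize}
\item[(a)] If an interval contains $u$ occurrences of $H$, then the sum of $h_r(p)$ over its updates $p\sim_rH$ is within $N_r$ of $h_r(H)u$.
\item[(b)] If $N_r<1$, then every update $p\sim_rH$ equals $H$, as one sees from the intervals of length one.
\end{itemize}

\emph{The scale is right.}
By (a), $|\sum_{t\le m}h_0(p_t)|\ge f_H-N_0>0.99f_H$.
If no phase is completed, the left side is below $21$.
Then $f_H<100$ and $N_0<1$, so the output $p_1$ is $H$ by (b).
Otherwise let $k$ be the last completed phase, and let $\sigma=2^k$.
Splitting the sum into phases $0,\ldots,k+1$ gives
\[
0.99f_H<21(1+2+\cdots+2\sigma)<84\sigma .
\]
Thus $f_H<100\sigma$, and so $N_r<\sigma\lambda_r$ for every $r$.
From now on we consider only phase $k$, where $\sigma\lambda_r$ is the threshold of round $r$.

\emph{No round errs.}
We claim that round $r$, if it is reached, begins with $c\sim_rH$.
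This is trivial for $r=0$.
If it holds for $r$, then $X$ sums $h_r(p)$ over exactly the updates $p\sim_rH$ of the round.
By (a), throughout the round,
\begin{equation}\label{eq:drift}
|X-h_r(H)u|<\sigma\lambda_r,
\end{equation}
where $u\ge0$ counts the occurrences of $H$ in the round so far.
Hence the round can be completed only at $X=h_r(H)\sigma\lambda_r$.
The update $p$ that completes it moves $X$ away from zero, so $h_r(p)=h_r(H)$.
The new candidate therefore satisfies $p\sim_{r+1}H$, which proves the claim.

\emph{All rounds are completed.}
Since $|X|\le\sigma\lambda_r$, inequality \eqref{eq:drift} shows that round $r$, completed or not, contains fewer than $2\sigma\lambda_r$ occurrences of $H$.
The rounds together thus contain fewer than $20\sigma$.
But the phase ends with $|Y|=21\sigma$, so by (a) it contains at least $21\sigma-N_0>20\sigma$ occurrences of $H$.
Some update of the phase therefore belongs to no round, which means that round $5k$ was completed.

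The update that completed round $5k$ satisfies $p\sim_{5k}H$, and $N_{5k}<\sigma\lambda_{5k}=1$.
By (b), this update is $H$.
It remains the candidate until the end of phase $k$, when $a$ is assigned for the last time.
\end{proof}

\subsection{The complete heavy hitters algorithm}\label{sec:full}

It remains to hash the items into buckets and check the resulting candidates, as in~\cite{CCF,CountSieve,BPTree}.
To obtain the stated retrieval time, we first shorten the list of candidates by a counting pass in the style of~\cite{MG,MM}.

\begin{theorem}[Braverman et al.~\cite{BPTree}]\label{thm:main}
Let $0<\eps\le1$ and $0<\delta\le1/2$.\footnote{For larger parameters the resource bounds must be read as those for $\eps=1$ or $\delta=1/2$, and the theorem still holds.
For $\eps>1$, run the algorithm with parameters $1$ and $\delta/2$; when it succeeds it returns at most three items.
For each of them put $\rho_i=(F_2-f_i^2)^{1/2}$, so that $|\hat f_i-f_i|\le\rho_i/20$.
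By linearity, one more AMS sketch with $\gamma=\delta/6$ gives an estimate $L_i\in[0.95\rho_i,1.06\rho_i]$ of $\|f-\hat f_ie_i\|_2$.
Keep $i$ if $\hat f_i\ge\frac34\eps L_i$.}
There is a one-pass algorithm for insertion-only streams whose output, with probability at least $1-\delta$, includes every $\eps$-heavy hitter, includes only $\frac\eps2$-heavy hitters, and gives each of its items a frequency estimate with the $(\eps,1/\eps^2)$-tail guarantee.
Its space in words and its retrieval time are $O(\eps^{-2}\log\frac1{\eps\delta})$, and its update time is $O(\log\frac1{\eps\delta})$.
\end{theorem}

\begin{proof}
Assume that the stream is nonempty, and call $i$ \emph{large} if $f_i\ge0.7\eps\|f\|_2$.
There are at most $3/\eps^2$ large items.
Every $\eps$-heavy hitter is large, because $\eps^2/(1+\eps^2)\ge\eps^2/2$.

Let $K=6000$, let $b$ be the least power of two with $b\ge50K^2/\eps^2$, and let $d=\lceil25\ln\frac9{\eps^2\delta}\rceil$.
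In each of $d$ rows, hash the items pairwise independently into $b$ buckets, and run \search on the substream of each bucket.
Also keep a \countsketch with $\eta=\eps/20$ and $\gamma=\delta/(6b)$, and an AMS sketch with $\gamma=\delta/3$.
All these components use independent randomness.
The space and update time are as claimed.

\emph{Votes.}
A row \emph{votes for} $i$ if the bucket of $i$ in that row returns $i$.
This can be tested in $O(1)$ time, and there are at most $bd$ votes in all.
Let $i$ be large.
By Markov's inequality, with probability at least $0.95$ the other items in its bucket have second moment at most $20F_2/b\le f_i^2/K^2$.
By Lemmas~\ref{lem:noise} and~\ref{lem:search}, each row therefore votes for $i$ with probability at least $0.9$, independently of the other rows.
By Hoeffding's inequality, $i$ gets fewer than $3d/4$ votes with probability at most $e^{-2(0.15)^2d}\le\eps^2\delta/9$.
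So with probability at least $1-\delta/3$, every large item gets at least $3d/4$ votes.

\emph{A short list.}
At retrieval, go through the rows in order, keeping a list of the items with positive score.
In each row, a listed item gains a point if the row votes for it, and that vote is marked; otherwise it loses a point, and it leaves the list on reaching zero.
Each unmarked vote of the row then adds its item to the list with one point.
At most $bd$ points are ever gained and no more can be lost, so this takes $O(bd)$ time and space.
Let $S$ be the set of items with final score at least $d/2$.
Then $|S|\le2b$, and $S$ contains every item with at least $3d/4$ votes.

\emph{The output.}
Obtain $L$ from the AMS sketch, and $\hat f_i$ from the \countsketch for each $i\in S$, in total time $O(b\log\frac b\delta)$.
Return the pairs $(i,\hat f_i)$ with $\hat f_i\ge0.6\eps L$.
Since $S$ is independent of the sketches, all these estimates meet the bounds of Section~\ref{sec:prelim} with probability at least $1-2\delta/3$.
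In that case the tail guarantee holds, and $|\hat f_i-f_i|\le0.05\eps\|f\|_2$ for all $i\in S$.
Every large item in $S$ is returned, since it has $\hat f_i\ge0.65\eps\|f\|_2\ge0.6\eps L$.
Every returned item has $f_i\ge(0.57-0.05)\eps\|f\|_2>\frac\eps2\|f\|_2$, and so it is an $\frac\eps2$-heavy hitter.
The total failure probability is at most $\delta$.
\end{proof}

\section{Conclusion}

The constant-memory bound for $\ell_2$ heavy hitters follows from one property of a random labelling: the noise along the label of the heavy item decays geometrically, over all time intervals at once.
At depth zero this property supplies the scale of the search, at intermediate depths it keeps the search on the right path, and at the last depth it isolates the heavy item.
The factor $\log\frac1\eps$ enters only through the reduction of Section~\ref{sec:full}, and our argument does not address whether it is necessary.

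\begin{thebibliography}{99}

\bibitem{AMS}
N.~Alon, Y.~Matias, and M.~Szegedy.
The space complexity of approximating the frequency moments.
\emph{J. Comput. Syst. Sci.}, 58(1):137--147, 1999.

\bibitem{Billingsley}
P.~Billingsley.
\emph{Convergence of Probability Measures}.
Wiley, 1968.

\bibitem{BGW}
M.~Braverman, S.~Garg, and D.~P. Woodruff.
The coin problem with applications to data streams.
In \emph{FOCS}, 2020.

\bibitem{BPTree}
V.~Braverman, S.~R. Chestnut, N.~Ivkin, J.~Nelson, Z.~Wang, and D.~P. Woodruff.
BPTree: an $\ell_2$ heavy hitters algorithm using constant memory.
In \emph{PODS}, 2017. arXiv:1603.00759.

\bibitem{CountSieve}
V.~Braverman, S.~R. Chestnut, N.~Ivkin, and D.~P. Woodruff.
Beating CountSketch for heavy hitters in insertion streams.
In \emph{STOC}, 2016. arXiv:1511.00661.

\bibitem{CCF}
M.~Charikar, K.~Chen, and M.~Farach-Colton.
Finding frequent items in data streams.
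\emph{Theor. Comput. Sci.}, 312(1):3--15, 2004.

\bibitem{Dietzfelbinger}
M.~Dietzfelbinger.
Universal hashing and $k$-wise independent random variables via integer arithmetic without primes.
In \emph{STACS}, 1996.

\bibitem{JST}
H.~Jowhari, M.~Sa\u{g}lam, and G.~Tardos.
Tight bounds for $L_p$ samplers, finding duplicates in streams, and related problems.
In \emph{PODS}, 2011.

\bibitem{MM}
G.~S. Manku and R.~Motwani.
Approximate frequency counts over data streams.
In \emph{VLDB}, 2002.

\bibitem{MG}
J.~Misra and D.~Gries.
Finding repeated elements.
\emph{Sci. Comput. Program.}, 2(2):143--152, 1982.

\bibitem{Moricz}
F.~M\'oricz.
Moment inequalities and the strong laws of large numbers.
\emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete}, 35:299--314, 1976.

\bibitem{Narayanan}
S.~Narayanan.
3-wise independent random walks can be slightly unbounded.
arXiv:1807.04910.

\bibitem{VY}
S.~Velusamy and H.~Yu.
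Optimally detecting uniformly-distributed $\ell_2$ heavy hitters in data streams.
arXiv:2509.07286, 2025.

\bibitem{Zwick}
U.~Zwick.
Simple analyses of linear probing hashing with full and limited randomness.
arXiv:2612.18996, 2026.

\end{thebibliography}

\appendix

\section{The hash family}\label{app:hash}

We recall why Dietzfelbinger's construction~\cite{Dietzfelbinger} gives exactly uniform, $5$-wise independent $R$-bit values using only integer arithmetic.
We may assume $n\ge5$.
Let $A=\Z/2^{10w+R}\Z$, choose $a\in A^5$ uniformly, and hash $x$ to the top $R$ bits of $a_0+a_1x+\cdots+a_4x^4\in A$.
For $R=O(w)$ this takes $O(1)$ words and $O(1)$ time.

The values of the polynomial at five distinct items form the vector $Va$, where $V$ is their Vandermonde matrix.
This vector is uniform on the subgroup $VA^5$, which contains $(\det V)A^5$.
The integer $\det V$ is a product of ten nonzero differences, each less than $2^w$ in absolute value, and odd numbers are invertible in $A$.
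So the subgroup contains $2^{10w}A^5$.
The joint law of the five hash values is therefore invariant under all translations modulo $2^R$, and hence is uniform.

\end{document}
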